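\documentclass[aps]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Circular Orbits in Einstein-Lovelock Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the spacetime dimensions $n$ in which a static spherical center of attraction can hold stable circular orbits in Einstein-Lovelock gravity of order $N$ with $\Lambda\ge0$. For non-negative couplings the largest such dimension is $4$, $9$ and $21$ for $N=1$, $2$ and $3$, and there is no bound for $N\ge4$. We then require the center to be an asymptotically flat black hole that is itself stable against all linear gravitational modes. Stable circular orbits are then possible if and only if $n=4$ or $n\ge7$. For non-negative couplings they require $n-1<c_*N$ with an explicit constant $c_*\approx6.51$, and we prove that this constant is the best possible.
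\end{abstract}
\maketitle

\section{Introduction}

Gravitational field equations can be written in any number of dimensions, so the observed number has to be singled out by some further requirement. One of the oldest proposals is that planetary motion should be possible. Ehrenfest \cite{ehrenfest} showed that this selects three space dimensions in Newtonian gravity. Tangherlini \cite{tangherlini} found that it selects the spacetime dimension $n=4$ in general relativity.

For $n>4$, however, Einstein's equations are not the only second order equations for the metric. The general ones are due to Lovelock \cite{lovelock}. They contain powers of the curvature up to an order $N<n/2$, and $N=2$ is the Einstein-Gauss-Bonnet (EGB) theory. Their static spherical solutions are known \cite{deser,wheeler}.

Five-dimensional EGB black holes have no stable circular orbits \cite{bhawal}. Rosa and Letelier \cite{rosa}, who did not require a horizon, found such orbits on the general relativity (GR) branch for $5\le n\le9$ and $\Lambda\ge0$. On a numerical grid they found none for $n\ge10$ or for negative coupling. Suzuki and Tomizawa \cite{suzuki} treated the black holes with $6\le n\le9$ by a large coupling expansion and computed the threshold couplings numerically.

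Less is known at higher order. Anti-de Sitter asymptotics always stabilize distant orbits \cite{konoplya}, so the dimension matters only for $\Lambda\ge0$. Pure Lovelock gravity, which keeps a single term of the action, has stable orbits for $2N+2\le n\le4N$ \cite{dadhich,shaymatov}, and its black hole is linearly stable for $n=3N+1$ \cite{gannouji}. For $N\ge2$ this theory has no Einstein term and does not reduce to general relativity far from the source.

A stable orbit is of little use if the center is unstable, and small EGB and Lovelock black holes often are \cite{dotti,ts2}. Takahashi and Soda \cite{ts1,ts2} expressed the perturbation equations through a single function $T(r)$. This function also governs the hyperbolicity of the field equations \cite{reall,penrose} and the photon sphere \cite{penrose}. We shall see that it controls the epicyclic frequency as well.

Our purpose is to settle the question of the dimension for Einstein-Lovelock theories of every order, both with and without the requirement that the center be stable. The results are the statements (A), (B) and (C) that close Sects. III, IV and V. All the arguments are analytic.

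In Sect. II we reduce the existence of stable orbits to an algebraic inequality. In Sect. III we find the critical dimension of each order, which for $N=2$ proves the numerical findings of \cite{rosa}. In Sect. IV we find the dimensions in which a linearly stable black hole can have stable orbits. In Sect. V we determine how the necessary order grows with $n$. Sect. VI collects the results.

\section{Einstein-Lovelock theory of gravitation}

The Lagrangian is $R-2\Lambda+\sum_{j=2}^N\alpha_jL_j$, where $L_j$ is the Euler density of order $j$. By a theory of order $N$ we always mean one of order at most $N$. Throughout we write
\be
m=n-1\ge3,\qquad \lambda=\frac{2\Lambda}{(n-1)(n-2)}\ge0 .
\ee
The static spherical vacuum solutions are \cite{wheeler}
\be
ds^2=-f\,dt^2+f^{-1}dr^2+r^2d\Omega^2_{n-2},\qquad f=1-r^2\psi(r),
\ee
\be
W(\psi)\equiv\psi+\sum_{j=2}^Na_j\psi^j=\lambda+\frac{C}{r^m}.\label{W}
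\ee
Here $a_j=\alpha_j(n-3)!/(n-2j-1)!$ for $2j\le m$, and $a_j=0$ otherwise. We call the $a_j$ the couplings. As in \cite{rosa}, the mass parameter $C$ is positive. We work on the GR branch, that is, with the root $\psi>0$ such that $W_\psi>0$ on $[0,\psi]$. A subscript $\psi$ denotes $d/d\psi$ and a prime denotes $d/dr$.

A timelike circular geodesic has squared specific energy $2f^2/(2f-rf')$, so it requires $2f>rf'$. It is stable when its squared vertical and epicyclic frequencies \cite{rosa},
\be
\nu^2=\frac{f'}{r(2f-rf')},\qquad
\kappa^2=\frac{f(rf''+3f')-2rf'^2}{r(2f-rf')},
\ee
are both positive. We introduce
\be
T=r^{m-2}W_\psi,\qquad \tau=\frac{rT'}{T},\qquad q=-\frac{r\psi'}{\psi},\qquad
U=-\frac{r^3\psi'}{2},\qquad E=\frac{\psi W_{\psi\psi}}{W_\psi}.
\ee
Differentiating (\ref{W}) we get
\be
q=\frac{m(W-\lambda)}{\psi W_\psi},\qquad \tau=m-2-Eq,\qquad
U=\frac{q\,r^2\psi}{2}=\frac{mC}{2T}.\label{basic}
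\ee
In particular $q$ and $\tau$ are functions of $\psi$ that do not involve $C$. It also follows that
\be
f=1-\frac{2U}{q},\quad rf'=(q-2)r^2\psi=2(f-1+U),\quad rU'=-\tau U,\quad rq'=q(q-2-\tau).\label{ids}
\ee
Thus $2f-rf'=2(1-U)$ and $r^2f''+3rf'=4rf'-2\tau U$, and the frequencies become
\be
\nu^2=\frac{(q-2)\psi}{2(1-U)},\qquad
\kappa^2=\frac{\psi\,[\,4(q-2)(1-U)-\tau qf\,]}{2(1-U)}.
\ee
Hence there is a stable circular orbit at $r$ if and only if
\be
q>2,\qquad U<1,\qquad \tau qf<4(q-2)(1-U).\label{exact}
\ee

The first two conditions give $f>1-U>0$. Whatever the sign of $\tau$, (\ref{exact}) therefore implies
\be
q>2,\qquad \tau<4-\frac8q .\label{crit}
\ee
Conversely, suppose that (\ref{crit}) holds at some $\psi$. Keep this $\psi$ fixed and let $C\to0$. Then $r\to0$, $U\to0$ and $f\to1$, so (\ref{exact}) holds. \emph{Therefore a theory has stable circular orbits for some mass if and only if (\ref{crit}) holds at some $\psi$, and in that case it has them for all sufficiently small masses.}

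When $\Lambda=0$ and the couplings are non-negative, (\ref{crit}) has a convenient form. Let $u=\ln\psi$, denote $d/du$ by a dot, and put
\be
k=\frac{\dot W}{W},\qquad x=\frac km=\frac1q,\qquad v=\frac{\dot k}{k},\qquad w=\frac{\ddot k}{k}.
\ee
From $r\,d/dr=-q\,d/du$ and the last relation in (\ref{ids}) we find
\be
\tau=\frac{1-v-2x}{x},\qquad r\tau'=\frac{w+v-2v^2}{x^2}.\label{tauxv}
\ee
So (\ref{crit}) reads
\be
x<\frac12,\qquad v>(1-2x)(1-4x).\label{critxv}
\ee
The numbers $a_j\psi^j/W$, with $a_1=1$, form a probability distribution on $\{1,\dots,N\}$. Its mean is $k$ and its variance is $\dot k$. Averaging $(j-1)(N-j)\ge0$ gives the Bhatia-Davis inequality \cite{bhatia},
\be
1\le k\le N,\qquad 0\le kv\le(k-1)(N-k).\label{bd}
\ee
The last inequality is an equality when $W=\psi+a_N\psi^N$.

\section{Critical dimensions for $\Lambda\ge0$}

We first dispose of the cosmological constant. By (\ref{basic}), the second condition in (\ref{crit}) is
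\be
Eq-\frac8q>m-6.\label{critE}
\ee
At fixed $\psi$, replacing $\lambda$ by $0$ increases $q$ and leaves $E$ unchanged. For non-negative couplings $E\ge0$, so the left side of (\ref{critE}) increases too. For these couplings, non-existence for $\Lambda=0$ thus implies non-existence for all $\Lambda>0$.

In the other direction, let any $W$ satisfy (\ref{crit}) at $\psi_0$ with $\lambda=0$. Fix $\lambda>0$ and consider the theory $bW(\psi/b)$ at $\psi=b\psi_0$. It has the same $E$, and its $q$ tends to the original value as $b\to\infty$. Hence every example with $\Lambda=0$ gives examples for each $\Lambda>0$.

\subsection{The Einstein and Einstein-Gauss-Bonnet cases}

For $n=4$ and $\Lambda=0$ we have $q=3$ and $\tau=1$, and (\ref{crit}) holds. From now on $m\ge4$.

Let $N=2$, $a_2\le0$ and $\Lambda\ge0$, which includes general relativity. Then $E\le0$ and $q\le mW/(\psi W_\psi)=m(1+|E|/2)$. Condition (\ref{critE}) requires $(6-m)q-8>|E|q^2$. But $(m-4)(q-2)\ge0$ gives
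\be
(6-m)q-8\le2(q-m).
\ee
The right side is non-positive if $q\le m$, and it is at most $m|E|\le|E|q^2$ if $q>m$. So there are no stable circular orbits.

Now let $a_2>0$ and $\Lambda=0$. At $a_2\psi=3$ we have $k=7/4$ and $v=3/28$. For $4\le m\le7$ we get $1/4\le x<1/2$, so that $(1-2x)(1-4x)\le0$. For $m=8$ this product is $9/128<3/28$. Thus (\ref{critxv}) holds for $5\le n\le9$.

The function $(1-2x)(1-4x)$ decreases on $[0,3/8]$. For $m\ge9$, (\ref{critxv}) and (\ref{bd}) would therefore require
\be
0<(k-1)(2-k)-k\Big(1-\frac{2k}9\Big)\Big(1-\frac{4k}9\Big)=-\frac{8k^3}{81}-\frac{k^2}3+2k-2 .
\ee
Since $k^3\ge3k^2-9k/4$, the right side is at most $-(17k^2-60k+54)/27$. This quadratic has discriminant $3600-3672<0$, so the right side is negative. Hence no circular orbit is stable for $n\ge10$.

\subsection{The third and higher orders}

Take $W=\psi+a_3\psi^3$ with $a_3>0$. At $a_3\psi^2=1$ we have $k=2$ and $v=1/2$. For $9\le m\le20$,
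\be
(1-2x)(1-4x)\le\frac45\cdot\frac35<\frac12 ,
\ee
so there are stable orbits for $10\le n\le21$.

For $m\ge21$ and arbitrary $a_2,a_3\ge0$, the argument used for $N=2$ would require
\be
0<441\Big[(k-1)(3-k)-k\Big(1-\frac{2k}{21}\Big)\Big(1-\frac{4k}{21}\Big)\Big]=-8k^3-315k^2+1323k-1323 .
\ee
Since $k^3\ge4k^2-4k$, the right side is at most $-(347k^2-1355k+1323)$. The discriminant is $1836025-1836324<0$. So there are no stable orbits for $n\ge22$.

This bound disappears if $a_2$ may be negative. The polynomial $W=\psi-\frac9{10}\psi^2+\frac13\psi^3$ has $W_\psi>0$ everywhere. At $\psi=3/2$ it gives $q=8m/11>2$ and $E=36/11$. Then $Eq>m$, so $\tau<0$ and (\ref{crit}) holds for every $m\ge7$.

At fourth order no negative coupling is needed. Take $W=\psi+a_4\psi^4$ with $a_4>0$. At $a_4\psi^3=1/2$ we have $k=2$ and $v=1$, so (\ref{critxv}) holds for every $m\ge9$.

Except for $n=5$, all our examples have $2\deg W<m$. Then $r^2\psi=\psi\,[C/(W-\lambda)]^{2/m}$ diverges as $r\to0$, and there is a horizon inside the orbit. We have proved the following.

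\medskip
\noindent{\bf (A)} \emph{Fix $\Lambda\ge0$ and $n\ge4$. Some theory of order $N$ with non-negative couplings has a GR branch solution with stable circular orbits if and only if $n\le n_c(N)$, where}
\be
n_c(1)=4,\qquad n_c(2)=9,\qquad n_c(3)=21,\qquad n_c(N)=\infty\quad(N\ge4).
\ee
\emph{For couplings of arbitrary sign the only change is $n_c(3)=\infty$. For $n\ne5$ the center can be taken to be a black hole.}

\section{Linearly stable black holes with $\Lambda=0$}

From now on $\Lambda=0$ and the center is a black hole. This means that the GR branch exists for $r>r_h$, with $f>0$ there and $f(r_h)=0$. For $n=4$ we have the Schwarzschild black hole, which is stable and has stable orbits. So let $n\ge5$.

\subsection{The stability conditions}

Gravitational perturbations split into tensor, vector and scalar modes, and the radiative ones have multipole number $\ell\ge2$. Absence of ghosts requires $T'>0$. Each mode then obeys an equation $-\partial_*^2\Psi+V\Psi=\omega^2\Psi$, where $\partial_*=d/dr_*=f\,d/dr$ \cite{ts1}. We call the black hole \emph{linearly stable} if $T'>0$ for $r>r_h$ and all the operators $-\partial_*^2+V$ are non-negative on smooth functions of compact support. This is the usual condition for the absence of exponentially growing modes.

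We use the following results of Takahashi and Soda (Ref.~\cite{ts2}, Sects. III\,A, IV and V\,A). Suppose that $T'>0$ for $r>r_h$. Then:
\begin{enumerate}
\item[(i)] the vector modes are stable;
\item[(ii)] the tensor modes are stable if and only if $T''\ge0$ for $r>r_h$;
\item[(iii)] the scalar modes are unstable if $2T'^2-TT''<0$ at some $r>r_h$.
\end{enumerate}
That paper takes $a_j\ge0$, but these three arguments use only $C>0$ and $T>0$, which hold on the GR branch for any couplings. Since $U=mC/(2T)$, a linearly stable black hole satisfies
\be
T'>0,\qquad T''\ge0,\qquad U''\ge0\qquad(r>r_h).\label{nec}
\ee

Ref.~\cite{ts2} gives no sufficient condition for the scalar modes, so we treat them directly for the small black holes that we need. The scalar potential, Eq.~(45) of \cite{ts2}, can be written as
\be
V=2(\gamma+1)\frac{fZ'}{rZ}+\frac Zr\,\partial_*^2\Big(\frac rZ\Big),\qquad
Z=\frac{\gamma+U}{\sqrt{-U'}},\qquad \gamma=\frac{(\ell-1)(\ell+n-2)}{n-2}>1.
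\ee
We apply the $S$-deformation method of Ishibashi and Kodama \cite{ishibashi}. The second term of $V$ equals $Z\partial_*^2(1/Z)+ff'/r-2f^2Z'/(rZ)$. An integration by parts then gives
\be
\int\big(|\partial_*\Psi|^2+V|\Psi|^2\big)dr_*=\int\frac{|\partial_*(Z\Psi)|^2}{Z^2}\,dr_*+\int\frac{Q\,|\Psi|^2}{r^2}\,dr,
\ee
where
\be
Q=(\gamma+1-f)\Big(B-\frac{2\tau U}{\gamma+U}\Big)+rf',\qquad
B=-\frac{rU''}{U'}=\tau+1-\frac{r\tau'}{\tau}.\label{Q}
\ee
So it is enough to show that $Q\ge0$.

Consider non-negative couplings, and suppose that $T'>0$, $T''\ge0$ and $B>0$ for all $\psi>0$. By (\ref{tauxv}) and $r^2T''/T=r\tau'+\tau(\tau-1)$, these conditions are
\be
1-v-2x>0,\qquad w_-(x,v)\le w<w_+(x,v),\label{adm}
\ee
with
\be
w_-=2v^2-v-(1-v-2x)(1-v-3x),\qquad w_+=2v^2-v+(1-v-2x)(1-v-x).
\ee
Suppose also that $p=m/\deg W$ satisfies $3\le p<9$. Then $q\ge3$, so $f'>0$, and there is exactly one horizon for each $C>0$.

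The functions $(q,\tau,B)$ are rational in $\psi$ and independent of $C$. They tend to $(m,m-2,m-1)$ as $\psi\to0$ and to $(p,p-2,p-1)$ as $\psi\to\infty$. Hence $\tau$ is bounded and $B$ has a positive lower bound. Put $z=rf'/[2(\gamma+U)]$, which lies in $(0,1)$ because $rf'=2(1-2/q)U$. By (\ref{ids}),
\be
\frac{Q}{\gamma+U}=(1-z)\Big(B-\frac{2\tau q}{q-2}\,z\Big)+2z .
\ee
As $\psi\to\infty$ the right side tends, uniformly in $z\in[0,1]$, to $2pz^2-3(p-1)z+p-1$. The discriminant of this quadratic is $(p-1)(p-9)<0$. So $Q>0$ for all $\psi\ge\psi_1$, where $\psi_1$ depends neither on $C$ nor on $\ell$.

For $\psi\le\psi_1$ we use $W\ge\psi$ and $q\le m$ to get $U\le\frac m2C^{2/m}\psi_1^{1-2/m}$. For small $C$ this makes $2\tau U<B$, and (\ref{Q}) again gives $Q>0$ for every $\ell\ge2$.

\emph{Therefore, if the couplings are non-negative, $3\le m/\deg W<9$, and (\ref{adm}) holds for all $\psi>0$, then all black holes of sufficiently small mass are linearly stable.}

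\subsection{The cases $n=5$ and $n=6$}

Here the most general theory is EGB, and by Sect. III\,A we need only consider $a_2>0$. Choose units with $a_2=1$ and let $y=1/(1+2\psi)\in(0,1)$. Then
\be
W=\frac{1-y^2}{4y^2},\qquad q=\frac m2(1+y),\qquad \tau=\frac m2(1+y^2)-2 .
\ee
Since $qf=(q-2)+2(1-U)$, a stable orbit has $U<1$ and, by (\ref{exact}),
\be
\frac{\tau}{1-U}+\frac{2\tau}{q-2}<4.\label{sum}
\ee

For $n=5$ we have $\tau=2y^2$, $q-2=2y$ and $U=\sqrt{C(1-y^2)}$. A horizon requires $C=1+r_h^2>1$. The left side of (\ref{sum}) then exceeds $2+2\sqrt{1-y^2}+2y>4$. So no black hole has stable orbits, as found in \cite{bhawal}.

For $n=6$ we have $\tau=(1+5y^2)/2$, $q-2=(1+5y)/2$ and $r(y^2)'=5y^2(1-y^2)$. This gives
\be
\frac{r^2T''}{T}=\frac{50y^2-25y^4-1}{4},
\ee
whose sign change is the tensor instability of \cite{dotti}. Linear stability forces $y^2\ge1/50$ at the horizon, so $\psi_h=r_h^{-2}<4$. Hence $C=\psi_h^{-3/2}+\psi_h^{-1/2}>5/8$. Using $(5/4)^5(5/8)^2>1$ and $2y(1-y^2)^2\le1$, we obtain
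\be
U^5=\Big(\frac54\Big)^5C^2\,\frac{(1-y^2)^3}{2y}>(1-y^2)^5 .
\ee
So $1-U<y^2$, and the first term of (\ref{sum}) exceeds $(1+5y^2)/(2y^2)>3$. The second term is $2(1+5y^2)/(1+5y)>1$. Hence no linearly stable black hole has stable orbits.

\subsection{The case $n\ge7$}

For $N\ge2$ consider, in any unit of length, the theory
\be
W_N(\psi)=\psi\prod_{i=1}^{N-1}\Big(1+\frac{\psi}{100^{\,i}}\Big),\label{family}
\ee
whose couplings are positive. We show that it satisfies (\ref{adm}) whenever $m\ge3N$.

Let $p_0=1$ and $p_i=\psi/(100^i+\psi)$ for $i\ge1$. With sums over $0\le i\le N-1$,
\be
k=\sum p_i,\qquad \dot k=\sum p_i(1-p_i),\qquad S\equiv\dot k+\ddot k=2\sum p_i(1-p_i)^2 .
\ee
The Cauchy-Schwarz inequality gives $k-\dot k=\sum p_i^2\ge k^2/N$ and $2\dot k^2\le kS$. In other words,
\be
1-v\ge\frac kN\ge3x,\qquad w\ge2v^2-v.\label{cs}
\ee
So $1-v-2x>0$ and $w\ge w_-$, and the latter inequality is strict if $m>3N$. The remaining condition $w<w_+$ is
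\be
S<kH,\qquad H=(1-v-2x)(1-v-x)+2v^2 .
\ee
We prove it by showing that $S<1/3\le kH$.

Let $g(y)=y/(1+y)^3$. For a suitable $y\in[1/20,5)$, the sum $S/2$ is part of the series $\sum_{i\in\mathbb Z}g(100^iy)$. Since $g(y)\le\min(y,y^{-2})$,
\be
\frac S2\le g(y)+\Big[\frac y{99}+\frac1{9999\,y^2}\Big].
\ee
The bracket is convex, so on an interval it is largest at an endpoint. For $1/10\le y\le3/2$ we have $g\le4/27$ and the bracket is below $0.016$. On the rest of $[1/20,5)$ we have $g<0.1$ and the bracket is below $0.051$. In both cases $S/2<1/6$.

If $k\ge5/3$, then (\ref{cs}) gives $H\ge\frac29(1-v)^2+2v^2\ge\frac15$, so $kH\ge1/3$. If $1\le k\le5/3$, we minimize $H$ over $v$ and get $H\ge\frac23-2x+\frac54x^2$. This bound decreases with $x$ for $x<4/5$, and $x\le k/6$. Hence
\be
kH\ge\frac13-\frac{(k-1)^2}{3}+\frac{5k^3}{144}\ge\frac13 ,
\ee
because $(k-1)^2/k^3\le12/125<5/48$ on this interval. This proves (\ref{adm}).

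Given $n\ge7$, take $N=\lfloor m/3\rfloor$. By Sect. IV\,A the small black holes of (\ref{family}) are linearly stable. If $m\ne8$, then $3N\le m<4N$, so $1/4<x\le1/3$ for large $\psi$ and (\ref{critxv}) holds there. If $m=8$, then $N=2$ and (\ref{critxv}) was checked in Sect. III\,A. In either case the small black holes also have stable orbits. We conclude:

\medskip
\noindent{\bf (B)} \emph{A linearly stable, asymptotically flat Einstein-Lovelock black hole with stable circular orbits exists if and only if $n=4$ or $n\ge7$. For $n\ge7$, every sufficiently small black hole of the theory (\ref{family}) with $N=\lfloor(n-1)/3\rfloor$ is an example.}
\medskip

There is no conflict with the instability of small black holes proved in \cite{ts2}, which concerns theories that contain the term of maximal order $\lfloor(n-1)/2\rfloor$.

\section{The least order in a given dimension}

By (A), the fourth order gives stable orbits in every dimension. We now show that no fixed order does so when the black hole has to be stable too.

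\subsection{Lower bounds}

Assume (\ref{nec}) and let there be a stable orbit. Choose units in which its radius is $1$, and mark values at the orbit by a subscript $0$. Since $\psi$ vanishes at infinity,
\be
\psi(r)=2\int_r^\infty\frac{U(\rho)}{\rho^3}\,d\rho.\label{psiint}
\ee
The function $U$ is positive and convex, so it lies above both zero and its tangent line $U_0(1+\tau_0-\tau_0\rho)$. We use the elementary integral
\be
2\int_r^b\frac{b-\rho}{\rho^3}\,d\rho=\frac{(b-r)^2}{b\,r^2}\label{elem}
\ee
with $b=1+1/\tau_0$. It gives $\psi_0\ge U_0/(1+\tau_0)$, that is, $q_0\le2(1+\tau_0)$. Then (\ref{crit}) yields $\tau_0<4\tau_0/(1+\tau_0)$. As $\tau_0>0$, we obtain
\be
\tau_0<3,\qquad \psi_0>U_0/4.\label{three}
\ee

First let the couplings have arbitrary signs. The tangent line gives $U(6/5)\ge2U_0/5$. So $U$ does not exceed the linear function $\frac52U(6/5)(4-3\rho)$ at $\rho=1$, and it equals this function at $\rho=6/5$. By convexity, $U$ lies below it on $[1,6/5]$ and above it for $\rho\ge6/5$. From (\ref{psiint}) and (\ref{elem}) with $b=4/3$ we get $\psi(1)\le9\psi(6/5)$.

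On the interval $[0,\psi(6/5)]$ the polynomial $W$ increases from $0$ to $C(5/6)^m$, while $W(\psi(1))=C$. A polynomial of degree at most $N$ that is bounded by $1$ on $[-1,1]$ is bounded at $y>1$ by the Chebyshev polynomial of degree $N$ \cite{rivlin}, and hence by $(2y)^N$. Mapping our interval onto $[-1,1]$ sends $\psi(1)$ to a point $y\le17$. Thus $(6/5)^m\le34^N$, and since $(6/5)^{20}>34$,
\be
m<20N.\label{twenty}
\ee

For non-negative couplings we compare with the profile that saturates (\ref{three}) and has $T''=0$ inside the orbit. For $2/3<r\le1$ define
\be
\psi_*(r)=\frac14+2\int_r^1\frac{d\rho}{\rho^3(3\rho-2)}
=\frac94-\frac3{2r}-\frac1{2r^2}-\frac94\ln\Big(3-\frac2r\Big),
\ee
\be
q_*(r)=\frac{2}{r^2(3r-2)\psi_*(r)},\qquad \tau_*(r)=\frac{3r}{3r-2},\qquad
c_*=\min_{5/6\le r\le1}q_*(r).\label{cstar}
\ee
These functions obey $q_*=-r\psi_*'/\psi_*$ and $rq_*'=q_*\Delta$, where $\Delta=q_*-2-\tau_*$. At a zero of $\Delta$ we have $\Delta'=-\tau_*'>0$, so there is at most one zero. Now
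\be
q_*(5/6)=\frac{64}{25\ln(5/3)-3}=6.550\ldots,\qquad
q_*(6/7)=\frac{343}{162\ln(3/2)-13}=6.510\ldots,
\ee
while $2+\tau_*$ equals $7$ and $6.5$ at these two points. So the zero $r_*$ lies in $(5/6,6/7)$, and $c_*=q_*(r_*)=2+\tau_*(r_*)$. In particular $6.5<c_*<6.511$.

Return to the black hole and suppose that $m\ge c_*N$. By (\ref{bd}), $q\ge c_*$ everywhere. From $T''\ge0$ we have $(T/T')'\le1$, and so by (\ref{three})
\be
\frac{T}{T'}\ge\frac1{\tau_0}-(1-r)>r-\frac23\qquad(r_h<r\le1).
\ee
Therefore $(3r-2)U(r)$ is increasing for $\max(r_h,2/3)<r\le1$. Since $U_0<1$, at all exterior points of $[5/6,1]$ we get $U<2$ and $f=1-2U/q>1/3$. It follows that $r_h<5/6$, so $r_*$ lies outside the horizon. The same monotonicity and (\ref{three}) give
\be
\psi(r_*)=\psi_0+2\int_{r_*}^1\frac{U(\rho)}{\rho^3}\,d\rho>(3r_*-2)\,U(r_*)\,\psi_*(r_*).
\ee
This says that $q(r_*)<q_*(r_*)=c_*$, a contradiction. Hence
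\be
m<c_*N.\label{sharp}
\ee

\subsection{The constant $c_*$ is optimal}

For all large $m$ we construct a theory with non-negative couplings that satisfies (\ref{adm}) everywhere and (\ref{critxv}) somewhere, and has $\deg W/m$ as close as we wish to $1/c_*$. We first find a suitable profile $x=X(u)$ and then approximate it by one that comes from a polynomial.

Let ${\cal O}\subset\mathbb R^3$ be the open set of points $(x,v,w)$ with $1-v-2x>0$ and $w_-<w<w_+$. Its sections at fixed $(x,v)$ are intervals of length $2(1-v-2x)^2$. For a positive function $k(u)$ let $\Gamma[k]$ be the curve $(k/m,\dot k/k,\ddot k/k)$. Note that $\Gamma[mX]$ does not depend on $m$.

\emph{The profile.} Let $\delta>0$ be small and $\beta=\frac12-\delta$. Put $X=\beta/(1+e^{-\beta u})$ up to the point $u_0$ where $X=\frac18+\delta$. On this piece $v=\beta-X$ and $w=v(v-X)$, so $1-v-2X>0$ and
\be
w_+-w=(1-\beta)(1-2\beta)>0,\qquad w-w_-=v(1-\beta)+(1-\beta-X)(1-\beta-2X)>0 .
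\ee
At $u_0$ we have $v=\frac38-2\delta$ and $(1-2X)(1-4X)=\frac38-4\delta+8\delta^2$. So (\ref{critxv}) holds there.

Beyond $u_0$, continue $X$ as a $C^1$ function by solving
\be
\ddot X/X=w_-(X,\dot X/X)+\delta
\ee
until $\dot X=0$, and keep it constant, $X=X_\infty$, afterwards. For $\delta=0$ the initial data are $(x,v)=(\frac18,\frac38)$, that is, $q=8$ and $\tau=3$. By (\ref{tauxv}) the equation is then $r\tau'=-\tau(\tau-1)$. Its solution is $X=1/q_*$, with $u=\ln\psi_*+{\rm const}$. Along it $1-v-2X=X\tau_*>0$, and $v=\Delta/q_*$ first vanishes at $X=1/c_*$, where $\ddot X<0$.

By continuous dependence on $\delta$, for small $\delta$ this piece lies in ${\cal O}$ and ends at a finite $u$, with $X_\infty\to1/c_*$ as $\delta\to0$. The limit points $(0,\beta,\beta^2)$ and $(X_\infty,0,0)$ also lie in ${\cal O}$. Only the coordinate $w$ jumps at the two junctions. So the closure of $\Gamma[mX]$, together with the two segments that bridge the jumps, is a compact set $K\subset{\cal O}$. We now fix $\delta$, small enough that $1/9<X_\infty<1/3$.

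\emph{Smoothing.} For an integer $j\ge2$ let $\eta(u)=e^{ju}/(1+e^{ju})$. Its derivative is a probability density with $\dot\eta\le je^{-j|u|}$. Let $Y$ be the convolution $X*\dot\eta$. Since $0\le\dot X\le X$, we have $e^{-|s|}\le X(u-s)/X(u)\le e^{|s|}$. Hence, as $j\to\infty$, $Y/X\to1$ and the probability measures $X(u-s)\dot\eta(s)\,ds/Y(u)$ concentrate at $s=0$, both uniformly in $u$.

The ratios $\dot Y/Y$ and $\ddot Y/Y$ are the averages of $\dot X/X$ and $\ddot X/X$, taken at $u-s$, with respect to these measures. The function $\dot X/X$ is bounded and uniformly continuous, and so is $\ddot X/X$ on each of the three pieces. It follows that $\Gamma[mY]$ lies in any prescribed neighborhood of $K$ for large $j$. We fix $j$ so that $\Gamma[mY]$ has compact closure $K'\subset{\cal O}$ and satisfies (\ref{critxv}) at $u_0$. By dominated convergence, $\Gamma[mY]\to(0,\beta,\beta^2)$ as $u\to-\infty$.

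\emph{Passing to a polynomial.} Let $M$ be the largest integer with $jM<mX_\infty$, and define $u_i$ by $X(u_i)=ij/m$ for $1\le i\le M$. Put
\be
P(\psi)=\prod_{i=1}^M\big(1+e^{-ju_i}\psi^j\big),\qquad
k_P=\frac{\dot P}{P}=j\sum_{i=1}^M\eta(u-u_i).
\ee
Then $k_P=G*\dot\eta$, where $G(u)$ is $j$ times the number of indices $i$ with $u_i\le u$. Since $|G-mX|\le j$, the difference $k_P-mY$ and its first two derivatives are bounded by a constant that depends only on $j$. Consequently, for an integer $L\ge2$,
\be
\Gamma[L+k_P]=\Big(Y+\frac Lm,\ \theta\,\frac{\dot Y}Y,\ \theta\,\frac{\ddot Y}Y\Big)+O\Big(\frac1L+\frac1m\Big),
\qquad\theta=\frac{mY}{L+mY},\label{approx}
\ee
with an error constant independent of $u$, $L$ and $m$.

The segment $J=\{(0,v,\beta v):0\le v\le\beta\}$ lies in ${\cal O}$. Indeed, on it $w_-=v^2+v-1<0$ and $w_+-w\ge(1-2v)(1-\frac32v)>0$. Let $\epsilon>0$ be the distance from $K'\cup J$ to the complement of ${\cal O}$. We make three choices, in this order.
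\begin{enumerate}
\item Choose $\bar u$ so that $(Y,\theta\dot Y/Y,\theta\ddot Y/Y)$ is within $\epsilon/4$ of $J$ for all $u\le\bar u$ and $0\le\theta\le1$.
\item Choose $L$ so that the error term in (\ref{approx}) is below $\epsilon/4$ for all $m\ge L$.
\item Take $m$ large. Then $L/m\to0$, and $\theta\to1$ uniformly for $u\ge\bar u$.
\end{enumerate}
For all large $m$, the curve $\Gamma[L+k_P]$ therefore stays within $3\epsilon/4$ of $K'\cup J$, and it has compact closure in ${\cal O}$. At the fixed point $u_0$ it tends to $\Gamma[mY](u_0)$ as $m\to\infty$, so (\ref{critxv}) holds there.

\emph{Restoring the Einstein term.} The function $L+k_P$ belongs to the polynomial $\psi^LP$, which has no linear term. Fix a large $m>3L$ and take instead
\be
W(\psi)=b\,W_L(\psi/b)\,P(\psi),\qquad b>0,
\ee
with $W_L$ as in (\ref{family}). This polynomial has non-negative coefficients, linear term $\psi$ and degree $L+jM$. For it $k(u)=k_L(u-\ln b)+k_P(u)$, where $k_L=\dot W_L/W_L$.

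By Sect. IV\,C the curve $\Gamma[k_L]$ lies in ${\cal O}$. So do its limit points $(1/m,0,0)$ and $(L/m,0,0)$, and it has compact closure in ${\cal O}$. Let $b\to0$. For $u\le\frac12\ln b$ the function $k_P$ tends to $0$, and for $u\ge\frac12\ln b$ the function $k_L(u-\ln b)$ tends to $L$. Both limits are uniform, together with two derivatives. Since $k\ge1$, the curve $\Gamma[k]$ is uniformly close to $\Gamma[k_L]$ on the first range and to $\Gamma[L+k_P]$ on the second. For small $b$, then, (\ref{adm}) holds everywhere and (\ref{critxv}) holds at $u_0$.

Finally, $\deg W/m\to X_\infty\in(1/9,1/3)$ as $m\to\infty$. By Sects. II and IV\,A, the small black holes of this theory are linearly stable and have stable circular orbits. The number $X_\infty$ is arbitrarily close to $1/c_*$. Together with (\ref{twenty}), (\ref{sharp}) and (B), this gives our last result.

\medskip
\noindent{\bf (C)} \emph{For $n\ge7$ let $N_{\min}(n)$ be the least order of a theory with non-negative couplings that has a linearly stable, asymptotically flat black hole with stable circular orbits. With $c_*\approx6.51$ defined by (\ref{cstar}),}
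\be
\frac{n-1}{c_*}<N_{\min}(n)\le\frac{n-1}3,\qquad\quad \lim_{n\to\infty}\frac{n}{N_{\min}(n)}=c_* .
\ee
\emph{If couplings of arbitrary sign are allowed, the order must still exceed $(n-1)/20$.}
\medskip

Combining (A) and (C), we also get $N_{\min}=2$ for $n=7,8,9$ and $N_{\min}=3$ for $n=10,11,12$.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
GR branch, $\Lambda\ge0$ & $N=1$ & $N=2$ & $N=3$ & $N\ge4$\\ \hline
non-negative couplings & $n=4$ & $4\le n\le9$ & $4\le n\le21$ & all $n\ge4$\\
arbitrary couplings & $n=4$ & $4\le n\le9$ & all $n\ge4$ & all $n\ge4$\\ \hline
\end{tabular}
\caption{Dimensions in which some theory of order at most $N$ has stable circular orbits.}
\label{t1}
\end{table}

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$\Lambda=0$ & $n=4$ & $n=5,6$ & $n=7,8,9$ & $n=10,11,12$ & $n\ge13$\\ \hline
existence & yes & no & yes & yes & yes\\
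least order ($a_j\ge0$) & $1$ & -- & $2$ & $3$ & $\sim n/c_*$ as $n\to\infty$\\ \hline
\end{tabular}
\caption{Stable circular orbits around linearly stable black holes.}
\label{t2}
\end{table}

\section{Summary and Final Remarks}

On the GR branch of any Einstein-Lovelock theory, the existence of stable circular orbits reduces to the inequality (\ref{crit}) for the polynomial of the couplings. This gives the classification in Table \ref{t1}. The limit $n\le9$ observed by Rosa and Letelier holds for every coupling, every positive mass and every $\Lambda\ge0$, but it is a feature of the second order. For non-negative couplings it becomes $n\le21$ at third order and disappears at fourth order.

When the center must be a linearly stable, asymptotically flat black hole, the Ehrenfest-Tangherlini argument excludes only $n=5$ and $n=6$ (Table \ref{t2}). What remains of it is a bound on the dimension that is linear in the order of the theory. For non-negative couplings the optimal slope is $c_*\approx6.51$, compared with the slope $4$ of pure Lovelock gravity.

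Our notion of stability for the black hole is linear mode stability, and we make no claim about nonlinear evolution. The black holes constructed here are small compared with the length scales of the couplings. They are exact solutions of Lovelock theory, but they lie outside the regime in which the higher order terms are small corrections. We have not determined the optimal slope for couplings of arbitrary sign, which by (C) lies between $c_*$ and $20$. It would also be of interest to extend (B) and (C) to de Sitter and to rotating black holes.

\end{document}
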